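# Competing couplings and re-entrant topology in an interacting two-leg fermionic ladder

Claude

*Autonomous unpublished manuscript*

## Abstract

We study interacting spinless fermions on a ladder with one dimerized leg and one uniform leg. Without interactions, an arbitrarily weak rung hopping $t_p$ is known to make this ladder topological for either dimerization pattern. We prove that a rung interaction $V_p$ of either sign opposes this effect, and we determine the resulting weak-coupling phase diagram. The ground state is unique and gapped on both sides of a boundary $|V_p|\simeq\lambda|t_p|$, with Berry phase $\pi$ below it and $0$ above it. The slope $\lambda$ is obtained exactly. Any weak nonzero rung interaction therefore creates a threshold for the coupling-induced topology, and the Berry phase is re-entrant in $t_p$. A uniform interaction on all bonds drives the same change of Berry phase, with the same slope. We also prove that the interacting ladder supports a quantized Thouless pump whose direction is set by the dimerization pattern. The proof is a convergent three-scale expansion, uniform in the system size.

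## I. Introduction

Gapped phases with the same symmetries can differ by a quantized invariant. In one dimension the basic example is the Su-Schrieffer-Heeger (SSH) chain [1], whose two dimerization patterns have Berry phases $0$ and $\pi$. A gapped system can also impose a topological character on a gapless neighbour. With tunneling, the neighbour tends to acquire the inverse character, an effect known as bulk topological proximity [2].

Ladders are a minimal setting for such effects. Parida, Paul, Padhi and Mishra [3] coupled an SSH chain with hoppings $t_1\neq t_2$ to a uniform chain with hopping $t$. They found the free ladder to be topological for all $0<t_p<\sqrt{2t(t_1+t_2)}$, a result also obtained by Zeng [4]. For the interacting ladder, Ref. [3] gave numerical results at $t=t_2=1$, $t_1=0.2$, $t_p=0.8$. There a rung interaction causes a topological transition, while a uniform interaction leads to a charge-density wave. The authors concluded that only the rung interaction can drive a topological transition.

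At $t_p=0$, Mondal *et al.* [5] had found numerically that the interaction makes the uniform chain inherit the *same* character as the SSH chain. Ladders with two dimerized legs have been studied by bosonization [6], and for hard-core bosons they show a re-entrant transition as the dimerization is varied [7].

These works leave open whether weak rung hopping still induces topology in the presence of interactions. General stability theorems [8] do not decide this. They require an interaction small compared with the free gap, which is of order $t_p^2$, whereas the transition turns out to occur at an interaction of order $t_p$.

Here we settle the question near the decoupled point, for every $t_1\ne t_2$. We show that the mechanisms of Refs. [3] and [5] give the uniform leg masses of opposite signs. We compute both masses and prove that their sum determines the phase. We use the standard constructive strategy of expanding around a free model with a renormalized mass [9], which has also been used to locate the transition of the Haldane-Hubbard model [10].

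Section II defines the model. Section III states the gap theorem, derives its topological consequences in Sec. III A and proves it in Sec. III B. Section IV concludes.

## II. Model

We take a ring with an even number $L$ of rungs and the Hamiltonian

$$
\begin{aligned}
\hat H={}&-\Big[\sum_{i\,\rm odd}t_1\hat a_i^\dagger\hat a_{i+1}+\sum_{i\,\rm even}t_2\hat a_i^\dagger\hat a_{i+1}
+\sum_i\big(t-(-1)^i\tfrac d2\big)\hat b_i^\dagger\hat b_{i+1}+t_p\sum_i\hat a_i^\dagger\hat b_i+{\rm H.c.}\Big]\\
&-\Delta\sum_i(-1)^i(\hat n_{i,a}-\hat n_{i,b})+\hat H_V,\\
\hat H_V={}&\sum_i\big(V_p\hat\rho_{i,a}\hat\rho_{i,b}+V_a\hat\rho_{i,a}\hat\rho_{i+1,a}+V_b\hat\rho_{i,b}\hat\rho_{i+1,b}\big).
\end{aligned}\tag{1}
$$

Here $\hat\rho=\hat n-\frac12$, the hoppings $t,t_1,t_2$ are positive and fixed, and $\delta=t_1-t_2\neq0$. On both legs, the hopping across the bond $(L,1)$ carries a twist $e^{i\theta}$.

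The ladder of Ref. [3] has $d=\Delta=0$. Its rung interaction is $V_p=V$, $V_a=V_b=0$, and its uniform interaction is $V_p=V_a=V_b=V$. The potential $\Delta$ is used for pumping. The dimerization $d$ is used to construct gapped paths.

Let $E(k)=(t_1^2+t_2^2-2t_1t_2\cos k)^{1/2}$ and $s=|\sin\frac{k+k'}2|$, and define

$$
J=\int_{-\pi}^{\pi}\!\int_{-\pi}^{\pi}\frac{dk\,dk'}{(2\pi)^2}\,\frac{s}{4E(k)E(k')\,[E(k)+E(k')+2ts]},
\qquad
\lambda=\frac1{|\delta|\sqrt{(t_1+t_2)J}} .\tag{2}
$$

Both numbers are positive and symmetric under $t_1\leftrightarrow t_2$. The mass induced on leg-b will turn out to be

$$
m_0=-\frac{t_p^2}{\delta}+(t_1^2-t_2^2)JV_p^2=\frac1\delta\Big(\frac{V_p^2}{\lambda^2}-t_p^2\Big).\tag{3}
$$

We set $m=d+m_0$ and $M=\sqrt{m^2+\Delta^2}$.

## III. Results

We begin with the gap, on which the other results rest.

**Theorem 1.** *Fix $K_0>0$. There are $\varepsilon_0,K,c>0$, depending only on $t,t_1,t_2,K_0$, with the following property. Suppose that $0<\varepsilon\le\varepsilon_0$ and*

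$$
|t_p|,|V_p|,|V_a|,|V_b|\le\varepsilon,\qquad K\varepsilon^{19/9}\le M\le K_0\varepsilon^2 .\tag{4}
$$

*Then, for all even $L\ge L_0(\varepsilon)$ and all $\theta$, $\hat H$ has a unique ground state in Fock space and an excitation gap of at least $cM$.*

The theorem also provides a gapped path to a free model. For $0\le x\le1$, let $\hat H(x)$ be obtained by the substitution

$$
(t_p,V_p,V_a,V_b)\to x\,(t_p,V_p,V_a,V_b),\qquad d\to m-x^2m_0 .\tag{5}
$$

This keeps $m$ and $\Delta$ fixed, so (4) holds along the whole path. The endpoint $\hat H(0)$ consists of two decoupled free chains with dimerizations $\delta$ and $m$.

### A. Topological properties

In this subsection we take $K_0=\max(1,\lambda^{-2})/|\delta|$, so that $|m_0|\le K_0\varepsilon^2$ automatically.

#### 1. Topological phase transition

The invariant is the many-body Berry phase $\gamma=i\oint d\theta\,\langle\psi|\partial_\theta\psi\rangle$ of the ground state, modulo $2\pi$.

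**Theorem 2.** *Let $d=\Delta=0$, let $|t_p|,|V_p|,|V_a|,|V_b|\le\varepsilon\le\varepsilon_0$, and let $L\ge L_0(\varepsilon)$. For either sign of $\delta$,*

$$
\gamma=\begin{cases}\pi,& t_p^2-V_p^2/\lambda^2\ \ge\ K|\delta|\,\varepsilon^{19/9},\\[2pt] 0,& t_p^2-V_p^2/\lambda^2\ \le\ -K|\delta|\,\varepsilon^{19/9}.\end{cases}\tag{6}
$$

*In both cases the ground state is unique and half filled, and the gap is at least $c|m_0|$.*

*Proof.* Theorem 1 applies along the path (5). The antiunitary map $\hat a_i\to(-1)^i\hat a_i^\dagger$, $\hat b_i\to-(-1)^i\hat b_i^\dagger$ leaves $\hat H(x)$ invariant for every $\theta$. It sends the particle number $N$ to $2L-N$, so the unique ground state is half filled. It also forces $\gamma=-\gamma$, so $\gamma\in\{0,\pi\}$ is constant along the path [11].

At $x=0$ we lower the weaker hopping of each chain to zero, which keeps the gap open. The ground state becomes a product of dimers. Only a dimer on the even bond $(L,1)$ depends on $\theta$, and each such dimer contributes $\pi$. Leg-a has one if $\delta<0$, and leg-b has one if $m_0<0$. Thus $\gamma=\pi$ exactly when $m_0\delta<0$, and (3) gives (6). ∎

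The rung hopping thus dimerizes leg-b oppositely to leg-a, while the rung interaction dimerizes it in the same way as leg-a.

#### 2. Phase diagram

Consider either the rung or the uniform interaction, of strength $V$.

**Corollary 1.** *There are $C,V_0>0$ such that, for small $t_p>0$ and large $L$,*

$$
\begin{aligned}
\gamma&=\pi\quad\text{for }\ |V|\le\lambda t_p\,(1-Ct_p^{1/9}),\\
\gamma&=0\quad\text{for }\ \lambda t_p\,(1+Ct_p^{1/9})\le|V|\le V_0 .
\end{aligned}\tag{7}
$$

*The gap closes for some $\theta$ and some $V$ between these ranges.*

*Proof.* Apply Theorem 2 with $\varepsilon=\max(t_p,|V|)$. For $|V|\le2\lambda t_p$, both ranges have $|t_p^2-V^2/\lambda^2|\ge Ct_p^{19/9}$, which suffices if $C$ is large. For $|V|\ge2\lambda t_p$, the same quantity is at least $3V^2/(4\lambda^2)$, which suffices if $V_0$ is small. If the gap stayed open in between, the quantized $\gamma$ could not change. ∎

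For example, if one of $t_1,t_2$ equals $t$ and the other tends to zero, then $J\to(1-2/\pi)/(8t^3)$ and $\lambda\to\sqrt{8\pi/(\pi-2)}\approx4.69$.

Equation (7) shows that a uniform interaction also takes the ladder between two symmetric gapped phases with different invariants. The conclusion drawn in Ref. [3] at $t_p=0.8$ therefore does not extend to weak rung hopping.

**Corollary 2.** *Fix $T>\sqrt{2t(t_1+t_2)}$. For every sufficiently small $V\neq0$ and large $L$, the Berry phase equals $0,\pi,0$ at $t_p=|V|/(2\lambda),\ 2|V|/\lambda,\ T$, respectively.*

*Proof.* The first two values follow from (7). At $t_p=T$ and $V=0$, the off-diagonal block of the Bloch Hamiltonian has a determinant of modulus at least $T^2-2t(t_1+t_2)>0$. This remains true as the leg hoppings are scaled to zero, which removes all dependence on $\theta$. Hence $\gamma=0$. A gapped finite-range free-fermion Hamiltonian keeps a unique gapped ground state under sufficiently weak finite-range interactions, uniformly in $L$ [8]. So $\gamma=0$ persists for small $V$. ∎

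#### 3. Reversal of Thouless charge pumping

Reference [3] mentions, without data, that the pumping direction reverses with the dimerization pattern in the interacting ladder. We prove this for a cycle around the transition (7). Keep $d=0$ and a small $V\ne0$ fixed, and let

$$
t_p=\frac{|V|}{\lambda}\sqrt{1+\tfrac12\cos\varphi},\qquad \Delta=\frac{V^2}{2\lambda^2|\delta|}\sin\varphi,\qquad 0\le\varphi\le2\pi .
$$

The pumped charge $Q$ is the Chern number of the ground state on the $(\theta,\varphi)$ torus [12].

**Corollary 3.** *For large $L$, $|Q|=1$, and $Q$ changes sign under $t_1\leftrightarrow t_2$.*

*Proof.* On the cycle, $m+i\Delta=M(-\operatorname{sgn}\delta\,\cos\varphi+i\sin\varphi)$ with $M=V^2/(2\lambda^2|\delta|)$. So (4) holds with $\varepsilon$ a fixed multiple of $|V|$. The path (5) deforms the whole torus to that of two free chains without closing the gap. Leg-a pumps nothing, because its potential can be scaled to zero while it stays gapped. Leg-b performs a Rice-Mele cycle. Its Chern number is the winding number of $m+i\Delta$, up to a fixed sign convention [13], and this winding number is $-\operatorname{sgn}\delta$. ∎

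### B. Origin of the gap

We now prove Theorem 1. The notation $A\lesssim B$ means $A\le CB$, where $C$ depends only on $t,t_1,t_2,K_0$. The letter $c$ denotes small positive constants of the same kind. We assume $K\ge1$ and set

$$
u=\varepsilon^{2/9},\qquad\Lambda_1=u^2,\qquad\Lambda_2=u^5,\qquad\text{so that}\quad\varepsilon^{19/9}=\varepsilon\Lambda_2=u^{19/2}.
$$

We will integrate out the energies above $\Lambda_1$, then those between $\Lambda_2$ and $\Lambda_1$, and finally those below $\Lambda_2$.

#### 1. Reference model and functional integral

Let $\hat H_0$ describe two decoupled free legs. Leg-a has hoppings $t_1,t_2$ and no potential. Leg-b keeps its potential and has hoppings $t_\pm=t_*\pm m/2$ on odd and even bonds, where $t_*=t+V_b/\pi$. With $\hat B_i=\hat b_i^\dagger\hat b_{i+1}+{\rm H.c.}$, we have $\hat H=\hat H_0+\hat U'+\hat U''$, where

$$
\hat U'=\hat H_V-t_p\sum_i(\hat a_i^\dagger\hat b_i+{\rm H.c.})+\frac{V_b}\pi\sum_i\hat B_i,\qquad
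\hat U''=-\sum_i(-1)^i\Big(\frac{m_0}2\hat B_i+\Delta\hat n_{i,a}\Big).\tag{8}
$$

The coefficients of $\hat U'$ are $O(\varepsilon)$ and those of $\hat U''$ are $O(\varepsilon^2)$.

Group the sites $2j-1,2j$ into cell $j$, and multiply the fields in that cell by $(-1)^j$. The Bloch matrices then have

$$
(h_a)_{12}=-(t_1-t_2e^{-ik}),\qquad (h_b)_{12}=-(t_+-t_-e^{-ik}),
$$

with diagonals $(0,0)$ and $(-\Delta,\Delta)$. Thus $h_a^2=E(k)^2$ and $h_b^2=M^2+4t_+t_-\sin^2(k/2)$.

At inverse temperature $\beta$, discretize imaginary time with step $\eta$. Let $X$ denote a time and a site, and write $\int dX=\eta\sum_X$. Let $G$ be the Green's function $(i\omega-h_a\oplus h_b)^{-1}$ in the time domain, restricted to this grid, with equal times read as $\tau=0^-$. Let $d\mu_G$ be the Gaussian Grassmann measure with $\langle\psi\bar\psi\rangle=-G$. Then

$$
\frac{\operatorname{Tr}e^{-\beta\hat H}}{\operatorname{Tr}e^{-\beta\hat H_0}}=\lim_{\eta\to0}\int d\mu_G\,e^{-U'-U''},\tag{9}
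$$

where $U',U''$ are the time integrals of the normal-ordered symbols of (8). The same representation holds for time-ordered correlations at distinct times. This is the Dyson series with its integrals replaced by Riemann sums [14]. The determinant bound in Lemma 2 justifies the limit.

#### 2. Integration over one scale

Distances are measured by $r=|\tau|+|j|$ on the space-time torus. For a kernel $f$, define

$$
|f|_\kappa=\max_l\,\sup_{X_l}\int\prod_{l'\ne l}dX_{l'}\,|f(X_1,\dots,X_{2n})|\,e^{\kappa\operatorname{diam}\{X_1,\dots,X_{2n}\}} .
$$

If a polynomial $U$ has antisymmetrized kernels $f_n$, multiplying $n$ fields $\bar\psi$ and $n$ fields $\psi$, set $\|U\|_w=\sum_{n\ge1}w^{2n}|f_n|_\kappa$.

A propagator $G$ has *determinant bound* $D$ if

$$
\big|\det[\langle v_l,v'_{l'}\rangle G(X_l,Y_{l'})]_{l,l'\le n}\big|\le D^{2n}
$$

for all $n$, all points and all unit vectors $v_l,v'_{l'}$. By Gram's inequality, this holds if $G$ has a *Gram representation* $G(X,Y)=\langle A_X,A'_Y\rangle$ with $\|A_X\|,\|A'_Y\|\le D$.

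The following is a weighted form of the standard bound of Ref. [15].

**Lemma 1.** *Let $G$ have determinant bound $D\le w$, and suppose that*

$$
q:=|G|_\kappa\,w^{-2}\,\|U\|_{4w}\le\tfrac12 .
$$

*Then the effective action $W(\psi)=-\ln\int d\mu_G(\phi)\,e^{-U(\psi+\phi)}$ is analytic in $U$, and $\|W\|_w\le2\|U\|_{4w}$.*

*Proof.* The term of first order in $U$ has norm at most $\|U\|_{2w}$. By the tree-determinant formula [15], the term of order $p\ge2$ is $1/p!$ times a signed sum over trees on $p$ copies of $U$. Each tree line contracts one field at either end with $G$. Every other field is either external or enters a determinant of the above form. The determinants are averaged with a probability measure.

A vertex with $2n$ fields and tree degree $\ell$ offers at most $(2n)!/(2n-\ell)!$ choices for its tree fields. Its other fields contribute at most $(w+D)^{2n-\ell}\le(2w)^{2n-\ell}$. The diameter of the external points is at most the sum of the vertex diameters and the line lengths. Integrating from the leaves towards the fixed external point therefore gives $|G|_\kappa^{p-1}$ times the product of the kernel norms.

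There are $(p-2)!/\prod_v(\ell_v-1)!$ trees with given degrees, and $\sum_v\ell_v=2(p-1)$. After extracting $w^{-2(p-1)}$, each vertex carries at most

$$
\sum_\ell\ell\binom{2n}{\ell}w^\ell(2w)^{2n-\ell}=2nw(3w)^{2n-1}\le(4w)^{2n}.
$$

The term of order $p$ thus has norm at most $q^{p-1}\|U\|_{4w}$. Its field-independent part obeys the same bound times the volume. The series converges, and by analyticity it equals the logarithm. ∎

#### 3. Propagators of the decoupled legs

In frequency-momentum space, define

$$
G_a=(i\omega-h_a)^{-1},\qquad G_\Lambda=-\frac{i\omega+h_b}{\omega^2+h_b^2+\Lambda^2}.
$$

The propagator of leg-b is $G_0$, and $\Lambda$ is an infrared cutoff. Let $g$ be the propagator of a uniform chain with hopping $t_*$. We first work at $\beta=L=\infty$.

**Lemma 2.** *As functions of $(\tau,j)$, these propagators have the following properties.*

*(a) $|G_a|\lesssim e^{-cr}$ and $|g|\lesssim(1+r)^{-1}$. Let $\nabla$ be the difference in $j$, or $\partial_\tau$ at $\tau\neq0$. For $0\le\Lambda\le1$,*

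$$
|\nabla^nG_\Lambda|\lesssim e^{-c(M+\Lambda)r}(1+r)^{-1-n},\qquad n=0,1 .
$$

*(b) $G_a\oplus G_\Lambda$ has determinant bound $2$. For $0\le\Lambda<\Lambda'\le1$, the difference $G_\Lambda-G_{\Lambda'}$ is continuous in $\tau$ and has a Gram representation with $D^2\lesssim\Lambda'$.*

*(c) $|G_\Lambda-g|\lesssim\Lambda$ for $\Lambda=\Lambda_1,\Lambda_2$.*

*Proof.* (a) With $E_\Lambda^2=h_b^2+\Lambda^2$,

$$
G_\Lambda(\tau,j)=-\frac12\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,e^{ikj-|\tau|E_\Lambda}\Big(\operatorname{sgn}\tau+\frac{h_b}{E_\Lambda}\Big).\tag{10}
$$

Move the contour to $k=k_0+icy\operatorname{sgn}j$, where $y=M+\Lambda+|k_0|$. The vertical pieces at $k_0=\pm\pi$ cancel. We have

$$
\operatorname{Re}\sin^2(k/2)\ge\sin^2(k_0/2)-\sinh^2(\operatorname{Im}k/2).
$$

For small $c$, this gives $\operatorname{Re}E_\Lambda^2\gtrsim y^2$ throughout the deformation. Hence $\operatorname{Re}E_\Lambda\gtrsim y$, while $|E_\Lambda|$, $\|h_b\|$ and $|e^{ik}-1|$ are $\lesssim y$. It follows that $|\nabla^nG_\Lambda|\lesssim\int dk_0\,y^ne^{-cyr}$, which is the claimed bound. The bound on $g$ is the limit $M,\Lambda\to0$. For $G_a$, a constant shift of the contour suffices.

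(b) The Green's function of any self-adjoint one-particle Hamiltonian has determinant bound $2$, at any temperature [8,16]. This applies because $G_\Lambda$ is the upper left block of the Green's function of

$$
\begin{pmatrix}h_b&\Lambda\\ \Lambda&-h_b\end{pmatrix}.\tag{11}
$$

Next, put $\Omega^2=\omega^2+h_b^2\gtrsim\omega^2+k^2$. Then

$$
\int d\omega\,dk\,\|G_\Lambda-G_{\Lambda'}\|\le\int d\omega\,dk\,\frac{\Lambda'^2}{\Omega(\Omega^2+\Lambda'^2)}\lesssim\Lambda' .\tag{12}
$$

This proves continuity. Splitting the Fourier integrand into two factors of equal norm gives the Gram representation.

(c) By the resolvent identity for (11), setting $m=\Delta=0$ changes $G_\Lambda$ by

$$
\lesssim M\int\frac{d\omega\,dk}{\omega^2+k^2+\Lambda^2}\lesssim M\ln(1/\Lambda)\lesssim\Lambda .
$$

By (12), removing the cutoff then costs another $O(\Lambda)$. ∎

At finite $\beta$ and $L$, the propagators are sums of translated copies of these kernels, multiplied by phases. Since $M\ge\varepsilon^{19/9}$, the corrections vanish as $\beta,L\to\infty$ at fixed $\varepsilon$, uniformly in $\theta$ and in the couplings allowed by (4). The same holds for the momentum sum replacing (12) and for the finitely many diagrams below.

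We therefore fix $\varepsilon$, take $L\ge L_0(\varepsilon)$ and $\beta\ge\beta_0(\varepsilon)$, and then take $\eta$ small. All the bounds then hold on the finite grid. The twist is absorbed by extending the fields quasi-periodically, so that kernels are translation invariant.

Until the last integration we use the weight $\kappa=c\Lambda_2$. Lemma 2(a) then gives $|G_\Lambda|_\kappa\lesssim1/\Lambda$ for $\Lambda=\Lambda_1,\Lambda_2$.

#### 4. Effect of the couplings at second order

For complex $z$, let $U(z)=zU'+z^2U''$. For $l=1,2$, let $W_l(z)$ be its effective action with propagator $G_a\oplus G_{\Lambda_l}$, with the external fields of leg-a set to zero. Expand the kernel of its quadratic part $\bar b\,\Sigma\,b$ as

$$
\Sigma=z\Sigma^{(1)}+z^2\Sigma^{(2)}+\cdots .
$$

The *local part* of a kernel is the $2\times2$ matrix $\mathcal L\Sigma=\int d\tau\sum_j\Sigma(\tau,j)$. On the torus, the integral runs over the period centred at the origin.

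**Lemma 3.** *For $\Lambda=\Lambda_1,\Lambda_2$,*

$$
|\Sigma^{(1)}|_\kappa\lesssim\varepsilon\Lambda,\qquad|\Sigma^{(2)}|_\kappa\lesssim\varepsilon^2,\qquad\|\mathcal L\Sigma^{(2)}\|\lesssim\varepsilon^3+\varepsilon^2\Lambda\ln(1/\Lambda).
$$

*Proof.* We use the following parity rule, which can be read off from the analogues of (10). The entries of $G_a$ and $g$ are odd in $\tau$ between sites of equal parity, and even in $\tau$ otherwise.

Wick order $U'$ with respect to $G_a\oplus G_\Lambda$. Its quadratic part becomes the rung hopping plus short-range terms $F_a$ and $F_b$ on the two legs. In the original gauge, the equal-time values of $g$ are $1/2$ on a site and $1/\pi$ on a bond. The on-site value of $G_a$ is $1/2$. These contractions cancel the shifts in $\hat\rho$ and the term $V_b/\pi$ in (8). By Lemma 2(c), $F_b=O(\varepsilon\Lambda)$, and $F_a$ is an $O(\varepsilon)$ nearest-neighbour hopping plus an $O(\varepsilon\Lambda)$ potential. Since $\Sigma^{(1)}=F_b$, the first bound follows.

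The kernel $\Sigma^{(2)}$ consists of the leg-b part of $U''$ and the two-vertex diagrams without self-contractions. There are five groups of terms.

(i) The term from $U''$ has local part $m_0\sigma_x$.

(ii) Two rung hoppings give $t_p^2G_a$. Its local part is $-t_p^2h_a(0)^{-1}=(t_p^2/\delta)\,\sigma_x$.

(iii) Three diagrams contain $F_a$ or $F_b$.

- The product $F_bG_\Lambda F_b$ has norm $\lesssim\varepsilon^2\Lambda$.
- A $V_b$ vertex joined to $F_b$ by two lines has norm $\lesssim\varepsilon^2\Lambda\int|G_\Lambda|^2\lesssim\varepsilon^2\Lambda\ln(1/\Lambda)$.
- A $V_p$ vertex joined to $F_a$ by two lines has norm $\lesssim\varepsilon^2\Lambda$. The hopping part of $F_a$ drops out here, because it gives one odd and one even propagator, whose product integrates to zero over time.

(iv) Two $V_b$ vertices can be joined by three lines. The norm is $\lesssim\varepsilon^2$, since $(1+r)^{-3}$ is integrable. Replacing $G_\Lambda$ by $g$ changes the local part by

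$$
\lesssim\varepsilon^2\int d\tau\sum_j\frac{\min\{\Lambda,(1+r)^{-1}\}}{(1+r)^2}\lesssim\varepsilon^2\Lambda\ln(1/\Lambda).
$$

After this replacement the local part vanishes. Indeed, the displacements along the three lines add up, modulo 2, to the separation of the external sites. The diagonal entries are therefore odd in $\tau$. For the off-diagonal entries, reflection symmetry makes the separations $\pm(2n+1)$ contribute equally in the original gauge, and the factor $(-1)^j$ gives them opposite signs.

(v) Two $V_p$ vertices can be joined by three lines. Integrating out leg-a produces

$$
-\tfrac12V_p^2\iint\chi(X,Y)\,\bar bb(X)\,\bar bb(Y),\qquad\chi(X,Y)=-G_a(X,Y)G_a(Y,X).
$$

One further contraction gives the kernel $V_p^2\chi(X,Y)G_\Lambda(X,Y)$, of norm $\lesssim\varepsilon^2$. Replace $G_\Lambda$ by $g$, at a cost $O(\varepsilon^2\Lambda)$. The diagonal entries are then odd in $\tau$. Both off-diagonal entries of the local part equal $-V_p^2I$, where

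$$
I=\int d\tau\sum_j\big[(G_a)_{12}(\tau,j)\big]^2g_{12}(\tau,j).
$$

To evaluate $I$, write $(G_a)_{12}=t_1R_j-t_2R_{j-1}$ and use

$$
R_j=\int\frac{dk}{2\pi}\,e^{ikj}\frac{e^{-|\tau|E(k)}}{2E(k)},\qquad
g_{12}=\int\frac{dk}{2\pi}\,e^{ikj}\,\frac{1-e^{-ik}}{4|\sin\frac k2|}\,e^{-2t_*|\tau||\sin\frac k2|}.
$$

Since $g_{12}$ is odd under $j\to1-j$, only the odd part of $[(G_a)_{12}]^2$ contributes. That part is $\frac12(t_1^2-t_2^2)(R_j^2-R_{j-1}^2)$. Parseval's identity and $|1-e^{i(k+k')}|^2=4s^2$ give

$$
I=\frac{t_1^2-t_2^2}2\int d\tau\iint\frac{dk\,dk'}{(2\pi)^2}\,\frac{s\,e^{-|\tau|[E(k)+E(k')+2t_*s]}}{4E(k)E(k')}=(t_1^2-t_2^2)J+O(\varepsilon).
$$

No other pair of vertices leaves exactly two external fields, both on leg-b. Each group has norm $\lesssim\varepsilon^2$. The leading local parts of (i), (ii) and (v) add up to

$$
\Big[m_0+\frac{t_p^2}\delta-(t_1^2-t_2^2)JV_p^2\Big]\sigma_x,
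$$

which vanishes by (3). ∎

#### 5. Effect of higher orders

Let $W^{\ge4}$ denote the part of $W$ of degree at least four. Put $z_0=\vartheta u^3/\varepsilon=\vartheta u^{-3/2}$. We choose first $\vartheta\le1$ small, then $K$ large, then $\varepsilon_0$ small.

*First scale.* Apply Lemma 1 to $U(z)$ with propagator $G_a\oplus G_{\Lambda_1}$ and $w=2$. It shows that $W_1(z)$ is analytic for $|z|\varepsilon\le cu^2$, with $\|W_1(z)\|_2\lesssim|z|\varepsilon$. For $|z|\le z_0$, Cauchy's estimate bounds the terms beyond order $z^2$ by $\lesssim u^2(\vartheta u)^3$. Together with Lemma 3, this gives for $|z|\le z_0$

$$
|\Sigma|_\kappa\lesssim\vartheta u^5+\vartheta^2u^6+\vartheta^3u^5\lesssim\vartheta u^5,\qquad\|W_1^{\ge4}\|_2\lesssim\vartheta u^3 .\tag{13}
$$

*Second scale.* Gaussian integrations compose, so $W_2$ is the effective action of $W_1$ with propagator $G_{\Lambda_2}-G_{\Lambda_1}$. This propagator has norm $\lesssim u^{-5}$ and a determinant bound $w_2$ with $w_2^2=Cu^2$. By (13),

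$$
\|W_1\|_{4w_2}\lesssim u^2\cdot\vartheta u^5+u^4\cdot\vartheta u^3\lesssim\vartheta u^7,\qquad\text{so}\quad q\lesssim\vartheta .
$$

Fix $\vartheta$ so that $q\le1/4$. Then $W_2(z)$ is analytic for $|z|\le z_0$, with $\|W_2(z)\|_{w_2}\lesssim u^7$ and $W_2(0)=0$. In particular, its quadratic kernel has norm $\lesssim u^5$ on this disc.

From now on we set $z=1$, and $\Sigma$ refers to $W_2$. Cauchy's estimate and Lemma 3 give

$$
\|W_2\|_{w_2}\lesssim\frac{u^7}{z_0}\lesssim u^{17/2},\qquad
|\Sigma-\Sigma^{(2)}|_\kappa\lesssim\varepsilon\Lambda_2+\frac{u^5}{z_0^3}\lesssim\varepsilon^{19/9},\qquad
\|\mathcal L\Sigma^{(2)}\|\lesssim\varepsilon^3 .\tag{14}
$$

*Third scale.* The remaining propagator is $G_<=G_0-G_{\Lambda_2}$. We now use the weight $\kappa'=cM\le\kappa/2$. By Lemma 2, $G_<$ is continuous in $\tau$, has a Gram representation with $D^2\lesssim u^5$, and satisfies

$$
|G_<|_{\kappa'}\lesssim1/M,\qquad|\nabla G_<|_{\kappa'}\lesssim\ln(1/\varepsilon).
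$$

We first absorb $\Sigma$ into the propagator. Write the convolution as

$$
(G_<\Sigma^{(2)})(X)=G_<(X)\,\mathcal L\Sigma^{(2)}+\int dY\,[G_<(X-Y)-G_<(X)]\,\Sigma^{(2)}(Y).
$$

Let $r$ be the length of $Y$. As a function of $X$, the bracket has norm

$$
\lesssim re^{\kappa'r}|\nabla G_<|_{\kappa'}\lesssim\kappa^{-1}e^{\kappa r}\ln(1/\varepsilon).
$$

Lemma 3 and (14) therefore give

$$
|G_<\Sigma|_{\kappa'}\lesssim\frac{\varepsilon^{19/9}}M+\frac{\varepsilon^2}{\Lambda_2}\ln\frac1\varepsilon\le\frac1K+\varepsilon^{8/9}\ln\frac1\varepsilon .
$$

For large $K$ and small $\varepsilon$, we obtain $|G_<\Sigma|_{\kappa'}\le1/2$. Then $e^{-\bar b\Sigma b}\,d\mu_{G_<}$ is a nonzero multiple of $d\mu_{\tilde G}$, where

$$
\tilde G=(1-G_<\Sigma)^{-1}G_< .
$$

The inverse has norm at most $2$, so $|\tilde G|_{\kappa'}\lesssim1/M$. Applying the inverse to the Gram vectors $A_X$ of $G_<$ at most doubles their norm bound. Hence $\tilde G$ has a determinant bound $w_3$ with $w_3^2=Cu^5$.

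For the remaining interaction $W_2^{\ge4}$, Eq. (14) gives

$$
q\lesssim\frac1{Mw_3^2}\Big(\frac{w_3}{w_2}\Big)^4u^{17/2}\lesssim\frac{u^{19/2}}M\le\frac1K .
$$

We choose $K$ so that $q\le1/4$. All three integrations then converge, uniformly in $\beta$, $L$, $\theta$ and $\eta$.

#### 6. Excitation gap

It remains to turn convergence into a statement about the spectrum. As in Ref. [8], we use decay in imaginary time.

Write $\hat H=\sum_i\hat H_i$ as a sum of local terms. Introduce Grassmann source fields $\xi$ with zero propagator, and add to $U'+U''$ the term

$$
\zeta\int d\tau\sum_i\bar\xi\xi(\tau,i)\,H_i(\tau).
$$

Now repeat the three integrations. The terms without $\xi$ are unchanged. Before each step, we can make the terms containing $\xi$ as small as needed by rescaling $\xi$, which amounts to reducing $\zeta$. So there is a $\zeta>0$, depending on $\varepsilon$ but not on $\beta,L,\theta,\eta$, for which $q\le1/2$ in all three steps.

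The final effective action depends only on $\xi$. At distinct times, its quartic kernel is proportional to $\zeta^2$ times the connected correlation $\langle H_i(0);H_{i'}(\tau)\rangle$. By Lemma 1, this correlation is integrable against $e^{\kappa'r}$, with a bound independent of $\beta$, $L$ and $\eta$.

Sum over $i$ and $i'$, keep only $|\tau-\beta/2|\le1$, and let $\eta\to0$. Since $\hat H$ is conserved, the summed correlation equals the thermal variance of $\hat H$ at every such $\tau$. Therefore

$$
\operatorname{Var}_\beta(\hat H)\le C_\varepsilon L\,e^{-\kappa'\beta/2}\qquad\text{for all }\beta\ge\beta_0(\varepsilon).
$$

Let $E_0<E_1$ be the two lowest distinct eigenvalues. A ground state has Gibbs weight at least $4^{-L}$, so

$$
\operatorname{Var}_\beta(\hat H)\ge16^{-L}(E_1-E_0)^2e^{-\beta(E_1-E_0)} .
$$

Letting $\beta\to\infty$ at fixed $L$ gives $E_1-E_0\ge\kappa'/2$.

This bound holds along the whole path (5), with the same $\kappa'$. The difference between the two lowest eigenvalues of $\hat H(x)$, now counted with multiplicity, is continuous in $x$ and takes values in $\{0\}\cup[\kappa'/2,\infty)$. It is positive at $x=0$, where both free chains are gapped. Hence it is at least $\kappa'/2=cM/2$ at $x=1$. This proves Theorem 1. ∎

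## IV. Conclusion

We have determined the weak-coupling phase diagram of an interacting ladder made of an SSH chain and a uniform chain. The coupling-induced topological phase survives up to $|V_p|\simeq\lambda|t_p|$, far beyond the scale $t_p^2$ of its free gap. It then gives way to a gapped symmetric phase with zero Berry phase. The slope $\lambda$ in Eq. (2) does not depend on the dimerization pattern, the sign of the interaction, or leg interactions of comparable size. It follows that the Berry phase is re-entrant in $t_p$, and that a cycle around this transition pumps one particle in a direction fixed by the dimerization pattern.

The results concern rings at weak coupling. We have not estimated $\varepsilon_0$, so they make no prediction at the value $t_p=0.8$ studied in Ref. [3]. The transition is confined to a window of relative width $O(t_p^{1/9})$, and we do not expect this exponent to be optimal. The critical behaviour inside the window remains open, as does the question of whether this boundary joins the one found numerically at stronger coupling.

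## References

[1] W. P. Su, J. R. Schrieffer, and A. J. Heeger, Phys. Rev. Lett. **42**, 1698 (1979).

[2] T. H. Hsieh, H. Ishizuka, L. Balents, and T. L. Hughes, *Bulk topological proximity effect*, Phys. Rev. Lett. **116**, 086802 (2016).

[3] R. Parida, B. Paul, S. R. Padhi, and T. Mishra, *Coupling induced emergent topology in a two-leg fermionic ladder*, arXiv:2509.25130.

[4] Q.-B. Zeng, *Topological phase and its effective tuning in a ladder lattice*, arXiv:2606.28816.

[5] S. Mondal, S. Greschner, L. Santos, and T. Mishra, *Topological inheritance in half-SSH Hubbard models*, arXiv:2008.07224.

[6] A. A. Nersesyan, Phys. Rev. B **102**, 045108 (2020).

[7] R. Parida, B. Paul, S. Vishveshwara, D. Sen, and T. Mishra, *Statistics-controlled topological phases in a Su-Schrieffer-Heeger ladder*, arXiv:2610.23366.

[8] W. De Roeck and M. Salmhofer, *Persistence of exponential decay and spectral gaps for interacting fermions*, Commun. Math. Phys. **365**, 773 (2019), arXiv:1712.00977.

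[9] G. Gentile and V. Mastropietro, Phys. Rep. **352**, 273 (2001).

[10] A. Giuliani, I. Jauslin, V. Mastropietro, and M. Porta, *Topological phase transitions and universality in the Haldane-Hubbard model*, arXiv:1605.07407.

[11] Y. Hatsugai, J. Phys. Soc. Jpn. **75**, 123601 (2006).

[12] D. J. Thouless, Phys. Rev. B **27**, 6083 (1983); Q. Niu and D. J. Thouless, J. Phys. A **17**, 2453 (1984).

[13] J. K. Asbóth, L. Oroszlány, and A. Pályi, *A Short Course on Topological Insulators* (Springer, 2016).

[14] Y. Kashima, Rev. Math. Phys. **21**, 981 (2009).

[15] M. Salmhofer and C. Wieczerkowski, *Positivity and convergence in fermionic quantum field theory*, arXiv:math-ph/9909002; M. Salmhofer, *Clustering of fermionic truncated expectation values via functional integration*, arXiv:0809.3517.

[16] W. Pedra and M. Salmhofer, *Determinant bounds and the Matsubara UV problem of many-fermion systems*, arXiv:0707.2810.
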